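\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbf{Z}}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\title{PT-symmetric eigenvalues for homogeneous potentials:\\
all levels and all positive exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with potential $x^{2M}(ix)^\varepsilon$
and the PT-symmetric boundary conditions of Bender and Boettcher, for every
integer $M\geq1$ and every real $\varepsilon>-2M$. We determine exactly when
the spectrum is real. In all other non-degenerate cases only finitely many
eigenvalues are real, and we find the asymptotics of the non-real ones.
Eremenko and Gabrielov treated $M=1,2$ with $2M+\varepsilon>1$, and
conjectured the same behavior for all $M$. Their conjecture is true whenever
the boundary conditions can be imposed on the principal sheet, and we list
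all exceptions on the other sheets. We also count the real eigenvalues near
each transition to a real spectrum.

MSC: 81Q05, 34M60, 34L20.

Keywords: PT-symmetry, non-real eigenvalues, spectral determinants,
reflection coefficient, WKB.
\end{abstract}

\noindent
{\bf 1. Introduction.}
\vspace{.1in}

The operator $-d^2/dx^2+ix^3$ is not self-adjoint, but its spectrum is real.
This was conjectured by Bessis and Zinn-Justin and proved by Dorey, Dunning
and Tateo \cite{DDT0}. Bender, Boettcher and Meisinger \cite{BB,BBM} included
this operator in the family
\begin{equation}\label{bb}
-w''+x^{2M}(ix)^\varepsilon w=Ew,
\end{equation}
where $M\geq1$ is an integer and $\varepsilon$ is real. We put
$$m=2M+\varepsilon,\quad\alpha=\frac{\pi}{m+2},\quad
\rho=\frac12+\frac1m,$$
and assume throughout that $m>0$, which is the range where the potential
grows at infinity. The boundary conditions are
\begin{equation}\label{bc}
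w(x)\to0,\quad x\to\infty,\quad\arg(ix)=\pm(M+1)\alpha.
\end{equation}
For $\varepsilon=0$ these two rays form the real line. In general they bisect
two Stokes sectors of opening $2\alpha$, separated by $M$ other Stokes
sectors, and $M$ is called the {\em level} of the problem. The two sectors
meet the principal sheet $|\arg(ix)|<\pi$ if and only if $m>M-2$. For smaller
$m$ we follow them to the other sheets of the Riemann surface of the
logarithm, as is done in \cite{Bn}.

The computations in \cite{BB,BBM} indicate that the spectrum is real for
$\varepsilon\geq0$, while for negative non-integer $\varepsilon$ almost all
eigenvalues (that is, all but finitely many) are non-real.

The following is known rigorously. Reality for $\varepsilon\geq0$ was proved
in \cite{DDT0} for $M=1$. Shin \cite{Shin} proved it for all levels and
integer $m$, and his argument extends to real $m\geq2M$, see \cite{E,EG}.
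Simplicity of the eigenvalues is due to Trinh \cite{Tr} for level $1$ and
integer $m$. Ramond \cite{R} recently proved it for all levels when $m$ is an
odd integer, and found the exact index in the Bohr--Sommerfeld rule.

For $\varepsilon<0$, Eremenko and Gabrielov \cite{EG} proved that almost all
eigenvalues are non-real if $M\in\{1,2\}$ and $m\in(1,2M)$ is not an integer.
They also showed that the arguments of the eigenvalues accumulate to
$\pm\pi(2M-m)/(m+2)$. Their method does not apply to $m\leq1$, and they left
the extension to all levels as a conjecture \cite[Remark 3]{EG}. For $M=1$,
formal asymptotic descriptions of the merging of real eigenvalues were given
by Dorey, Millican-Slater and Tateo \cite{DMT} and by Chapman and Trinh
\cite{CT}.

In this paper we treat all $M\geq1$ and all $m>0$. The answer is governed by
the number
$$\gamma=\mathrm{dist}\left(M+1,\,(m+2)\Z\right),\qquad
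0\leq\gamma\leq\frac{m+2}{2}.$$
We write $[\gamma]$ and $\{\gamma\}$ for its integer and fractional parts,
and set
$$\beta=\frac{\pi(\gamma-1)}{m},\quad b=\int_0^1\sqrt{1-t^m}\,dt,\quad
c=\frac{\Gamma(m+1)b^m}{4},\quad\kappa=\min\{m,1\}.$$
The multiplicity of an eigenvalue means its multiplicity as a zero of the
spectral determinant defined in Section 2.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Consider the problem (\ref{bb}), (\ref{bc}) with
$M\geq1$ and $m>0$.

(a) If $\gamma=0$, every complex number is an eigenvalue. If $\gamma=1$,
there are no eigenvalues.

(b) If $\gamma\in\{2,3,\ldots\}$ or $\gamma=(m+2)/2$, there are infinitely
many eigenvalues, and they are all positive and simple.

(c) In all other cases there are infinitely many eigenvalues, and almost all
of them are non-real. All eigenvalues lie in the sector
$|\arg E|<\pi-2\gamma\alpha$, and their arguments accumulate to
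$\pm(\pi-2\gamma\alpha)$. More precisely, almost all of them are simple and
form two sequences $E_n$, $\overline{E_n}$, where
\begin{equation}\label{En}
2be^{i\beta}E_n^\rho=\pi i\left(2n+\frac m2-\{\gamma\}\right)+
\log\frac{(2\pi n)^m}{2c|\sin\pi\gamma|}+o(1),\quad n\to+\infty.
\end{equation}}

If $m\geq2M$, then $\gamma=M+1$ and we are in case (b). If
\begin{equation}\label{range}
\max\{0,(2M-4)/3\}<m<2M,
\end{equation}
then $\gamma=|m+1-M|<(m+2)/2$. So every non-integer $m$ in (\ref{range})
belongs to case (c), and the limit arguments are $\pm\pi(2M-m)/(m+2)$ modulo
$2\pi$. The range (\ref{range}) contains all $m\in(0,2M)$ for which the
sectors meet the principal sheet, so the conjecture of \cite{EG} holds there.

The lower bound in (\ref{range}) is exact: for $M\geq3$ and $m=(2M-4)/3$ we
have $\gamma=(m+2)/2$. Thus the spectrum is real for $M=4$, $m=4/3$. It is
also real for $M=6$, $m=5/2$, where $\gamma=2$. For each $M$, only finitely
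many $m\in(0,2M)$ fall outside case (c).

The next two theorems concern the number $N$ of real eigenvalues, counted
with multiplicity.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em In case (c), $N\geq[\gamma]$ and
$N\equiv[\gamma]\pmod 2$. Moreover, $N=0$ if and only if $\gamma<1$.}
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Fix $M$, and let $m\to m_0>0$ through values which
belong to case (c).

(i) Suppose that $m_0$ belongs to case (b). Let $\mu_*$ be the largest
positive root of the equation
$$c|\sin\pi\gamma|\,\mu^{-m}e^{\mu\cos\beta}=\sin\beta,\quad\mbox{and put}
\quad\nu=\frac{\mu_*\sin\beta-\beta}{\pi}+\frac12.$$
Then $\nu\to\infty$ and $|N-\nu|\leq1+o(\nu^{1-\kappa})$. In particular,
$|N-\nu|\leq1+o(1)$ when $m_0>1$.

(ii) Suppose that $\gamma\to1$ from above. Then $N=1$ for $m$ close to $m_0$.
The real eigenvalue $E$ tends to $+\infty$, and
$\mu^me^{-\mu}\sim2\pi c(\gamma-1)$, where $\mu=2bE^\rho$.}
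\vspace{.1in}

The parity of $N$ is known from Theorem 2. So for $m_0>1$ part (i) gives the
exact value of $N$, except when $\nu$ is within $o(1)$ of an integer of the
opposite parity. The leading terms are
\begin{equation}\label{N0}
N\sim\frac{4M(2M+1)}{\pi^2}\,\frac{\log(1/|\varepsilon|)}{|\varepsilon|},
\quad\varepsilon\to0-,
\end{equation}
and, for each integer $\varepsilon_0\in(-M,0)$,
\begin{equation}\label{N1}
N\sim\frac1\pi\tan\left(\pi\frac{M+\varepsilon_0}{2M+\varepsilon_0}\right)
\log\frac{1}{|\varepsilon-\varepsilon_0|},\quad\varepsilon\to\varepsilon_0.
\end{equation}
For $M=1$, part (ii) proves the divergence of the ground state predicted in
\cite{BB}, in the form
\begin{equation}\label{ground}
1+\varepsilon\sim\frac4\pi E^{3/2}\exp\left(-\frac43E^{3/2}\right),\quad
\varepsilon\to-1+.
\end{equation}

As in \cite{EG}, we start from a self-adjoint problem on a half-line, and we
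use their observation that the branch point at the origin produces a term
which does not cancel in the spectral determinant. In \cite{EG} this term is
a high order correction in the asymptotics of the Dirichlet determinant. We
work instead with the reflection coefficient $R$, for which it is the leading
term. At every level the eigenvalues $E=k^2$ are given by the one equation
$R(e^{i\gamma\alpha}k)=R(e^{-i\gamma\alpha}k)$. (For odd integer $m$, a
related formulation with the Weyl function is used in \cite{R}.) Section 2
contains the asymptotics of $R$. Cases (c) and (b) are treated in Sections 3
and 4, and Theorem 3 is proved in Section 5.
\vspace{.2in}

\noindent
{\bf 2. Auxiliary self-adjoint problem.}
\vspace{.1in}

On the Riemann surface of the logarithm, consider the equation
\begin{equation}\label{aux}
y''=(z^m+\lambda)y.
\end{equation}
For $|z|^m>|\lambda|$, a primitive of $\sqrt{z^m+\lambda}$ is
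$$S(z,\lambda)=\sum_{n=0}^\infty\binom{1/2}{n}\lambda^n
\frac{z^{m(\rho-n)}}{m(\rho-n)},$$
where the last fraction means $\log z$ if $n=\rho$.
\vspace{.1in}

\noindent
{\bf Sibuya's theorem.} {\em Equation (\ref{aux}) has a unique solution
$y(z,\lambda)$ such that
\begin{equation}\label{sib}
y\sim z^{-m/4}e^{-S},\quad y'\sim-z^{m/4}e^{-S},\quad z\to\infty,\quad
|\arg z|\leq\alpha.
\end{equation}
Every solution tending to zero on the positive ray is a multiple of $y$. The
limits $f(\lambda)=y(0,\lambda)$ and $g(\lambda)=-y'(0,\lambda)$ are the same
along all rays, and they are real entire functions without common zeros.}
\vspace{.1in}

\noindent
{\em Comments.} See \cite{Sib} for integer $m$ and \cite{EG} for $m>1$. For
every $m>0$ this is a case of the Liouville--Green theorem
\cite[Ch.~6]{Olver}. Indeed, in the variable $\xi=S(z,\lambda)$ the function
$U=e^\xi(z^m+\lambda)^{1/4}y$ is found from
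$$U(\xi)=1+\frac12\int_\xi^{\xi+\infty}\left(1-e^{2(\xi-t)}\right)G(t)U(t)\,dt,
\quad\mbox{where}\quad G(t)=O(t^{-2}).$$
Successive approximations converge uniformly when $\lambda$ is bounded,
$|\arg\xi|\leq3\pi/4$ and $|\xi|$ is large. The limits at $0$ exist because
the potential is bounded there.

If $\lambda$ stays in a fixed disk, one can replace $S$ by
$\int_{x_0}^z\sqrt{t^m+\lambda}\,dt$ with a large $x_0$. This multiplies $f$
and $g$ by a common zero-free factor, and makes them jointly continuous in
$(m,\lambda)$. Therefore the function $R$ and the zeros of the functions $T_s$
defined below depend continuously on $m$ and $s$.
\vspace{.1in}

We define the {\em reflection coefficient} $R$ by
$$A(k)=g(k^2)+kf(k^2),\qquad R(k)=A(-k)/A(k).$$
Integration by parts gives
$$g(\lambda)\overline{f(\lambda)}=
\int_0^\infty\left(|y'|^2+(x^m+\lambda)|y|^2\right)dx.$$
Hence all zeros of $f$ and $g$ are negative, $f(0)g(0)>0$, and
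$$|A(k)|^2-|A(-k)|^2=4\,\Rea k
\int_0^\infty\left(|y'|^2+(x^m+|k|^2)|y|^2\right)dx.$$
The functions $A(k)$ and $A(-k)$ have no common zeros. So $A(k)\neq0$ for
$\Rea k\geq0$, and
\begin{equation}\label{schur}
|R(k)|<1,\;=1,\;>1\quad\mbox{according as}\quad\Rea k>0,\;=0,\;<0.
\end{equation}

{\em Spectral determinants.} Let $\omega^s=e^{2is\alpha}$. For real $s$ we
define real entire functions $T_s$ by
$$2iT_s(E)=e^{is\alpha}f(\omega^sE)g(\omega^{-s}E)-
e^{-is\alpha}f(\omega^{-s}E)g(\omega^sE).$$
When $s$ is an integer, the functions
$w_\pm(z)=y(e^{\mp is\alpha}z,\omega^{\pm s}E)$ satisfy
$$w''=((-1)^sz^m+E)w$$
and tend to zero on the rays $\arg z=\pm s\alpha$. Their Wronskian, computed
at $z=0$, is $-2iT_s(E)$. For $s=M+1$ this equation is (\ref{bb}) in the
variable $z=ix$. Since $T_{-s}=T_{s+m+2}=-T_s$, we conclude that {\em the
eigenvalues are the zeros of $T_\gamma$.}

For $s=1$ we can also compute the Wronskian as $z\to+\infty$, using
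(\ref{sib}). This gives
$$T_1(E)=\lim_{z\to+\infty}\exp\left(-S(e^{-i\alpha}z,\omega E)-
S(e^{i\alpha}z,\omega^{-1}E)\right).$$
The two series cancel term by term, except for a constant multiple of
$E^\rho$ when $\rho$ is an integer. So $T_1$ has no zeros, and we obtain the
well-known relation (see \cite{DDT})
\begin{equation}\label{T1}
T_1\equiv1\quad\mbox{if}\quad\rho\notin\Z.
\end{equation}
As $T_0\equiv0$, part (a) of Theorem 1 is proved.

With $k_\pm=e^{\pm is\alpha}k$, a direct computation shows that
\begin{equation}\label{W}
A(k_+)A(-k_-)-A(k_-)A(-k_+)=4ikT_s(k^2).
\end{equation}
Therefore
\begin{equation}\label{F}
F_s(k):=\frac i2\left(R(k_+)-R(k_-)\right)=
\frac{2kT_s(k^2)}{A(k_+)A(k_-)}.
\end{equation}
From now on we use the variable $\mu=2bk^{2\rho}$, with
$\arg\mu=2\rho\arg k$. Multiplication of $k$ by $e^{is\alpha}$ multiplies
$\mu$ by $e^{i\pi s/m}$.
\vspace{.1in}

\noindent
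{\bf Theorem 4.} {\em For every $\eta>0$, as $k\to\infty$,
\begin{align}
R(k)&=c\mu^{-m}\left(1+O(\mu^{-\kappa})\right),&&
|\arg k|\leq\pi/2-\eta,\label{R}\\
F_1(k)&=\tfrac12e^{-\mu}\left(1+O(\mu^{-\kappa})\right),&&
|\arg\mu|<\pi,\quad\Rea\mu\geq-1.\label{F1}
\end{align}
If $\rho\notin\Z$, then with $K=b/\cos(\pi/m)$ we also have
\begin{equation}\label{A}
A(k)=2k^{1/2}\exp\left(Kk^{2\rho}\right)\left(1+O(\mu^{-\kappa})\right),
\qquad|\arg k|\leq\pi/2.
\end{equation}
All estimates are uniform when $m$ is restricted to a compact subset of
$(0,\infty)$.}
\vspace{.1in}

{\em Proof.} First let $|\arg k|\leq\pi/2-\eta$. Put $h=|k|^{-2\rho}$, and
for $x>0$
$$p=\sqrt{x^m+k^2},\qquad q=\frac{p'}{2p}=\frac{mx^{m-1}}{4p^2}.$$
Then $|p|^2\geq(x^m+|k|^2)\sin\eta$ and $|\arg p|\leq\pi/2-\eta$. So $\Rea p$
and $\Rea k$ are at least $\delta|k|$, with some $\delta=\delta(\eta)>0$. We
use the classical equation for the local reflection coefficient,
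\begin{equation}\label{ric}
r(x)=\int_x^\infty\exp\left(-2\int_x^tp\right)q(t)\left(1-r(t)^2\right)dt.
\end{equation}
For $t>x$ we have $|q(t)|\leq C/t$. We also have $|q(t)|\leq C|k|^{-2/m}$ if
$m\geq1$, and $|q(t)|\leq C|k|^{-2}(t-x)^{m-1}$ if $m<1$. Consequently
$$I(x):=\int_x^\infty e^{-2\delta|k|(t-x)}|q(t)|\,dt\leq
C\min\left\{h^\kappa,\frac{1}{|k|x}\right\}.$$
Thus for large $k$ the right side of (\ref{ric}) is a contraction of the unit
ball in the space of bounded continuous functions. Its fixed point satisfies
$|r|\leq2I$. Splitting the integral at $x=|k|^{2/m}$, we obtain
\begin{equation}\label{qr}
\int_0^\infty|qr|\,dx\leq Ch^\kappa.
\end{equation}

Define
$$a(x)=2p^{1/2}\exp\left(-\int_0^xp+\int_x^\infty qr\right),\qquad
Y=\frac{a(1-r)}{2p}.$$
From $r'=2pr-q(1-r^2)$ and $a'/a=q(1-r)-p$ we get $Y'=-a(1+r)/2$ and
$Y''=p^2Y$. Since $Y(+\infty)=0$, the function $Y$ is a multiple of
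$y(\cdot,k^2)$. Moreover,
$$kY(0)-Y'(0)=a(0),\qquad-kY(0)-Y'(0)=a(0)r(0),$$
so $R(k)=r(0)$. As $|p(t)-k|\leq Ct^m/|k|$, the integrand in (\ref{ric}) for
$x=0$ equals
$$\frac{mt^{m-1}}{4k^2}\left(e^{-2kt}+e^{-2\delta|k|t}\,
O\left(\frac{t^{m+1}}{|k|}+\frac{t^m}{|k|^2}+h^{2\kappa}\right)\right).$$
Integration gives
$R(k)=\Gamma(m+1)(2k)^{-m-2}\left(1+O(h^m+h^{2\kappa})\right)$, which implies
(\ref{R}).

Now let $\rho\notin\Z$. The difference $\int_0^xp-S(x,k^2)$ does not depend
on $x$. By homogeneity and analyticity in $k$ it equals $Kk^{2\rho}$ for some
constant $K$. This constant is the value at $s=1/2$ of the analytic
continuation of
$$\int_0^\infty(1+t^m)^sdt=\frac{\Gamma(1+1/m)\Gamma(-s-1/m)}{\Gamma(-s)},
\quad s<-1/m,$$
as one sees by integrating the tail term by term. Since
$b=\Gamma(1+1/m)\Gamma(3/2)/\Gamma(1+\rho)$, the reflection formula gives
$K=b/\sin\pi\rho=b/\cos(\pi/m)$. Comparing with (\ref{sib}), we find
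$y=\exp(Kk^{2\rho})Y$, so $A(k)=\exp(Kk^{2\rho})a(0)$. By (\ref{qr}), this
proves (\ref{A}) for $|\arg k|\leq\pi/2-\eta$.
\vspace{.1in}

{\em Extension to the imaginary axis.} Let $\rho\notin\Z$, and suppose that
\begin{equation}\label{edge}
|\arg k-\pi/2|\leq\eta,\qquad\Rea\left(e^{-i\pi/m}\mu\right)\geq-1,
\end{equation}
where $\eta$ is small. The second condition follows from the first when
$\arg k\leq\pi/2$. The points $k'=e^{i(2\alpha-\pi)}k$ and
$k''=e^{-2i\alpha}k$ lie in a closed sector inside the right half-plane. We
apply (\ref{W}) with $s=1$ at the points $e^{\pm i\alpha}k$, and use
(\ref{T1}):
\begin{align*}
A(k)-R(k')A(-k)&=-4ie^{i\alpha}k/A(k')=:V_1,\\
A(-k)-R(k'')A(k)&=-4ie^{-i\alpha}k/A(k'')=:V_2.
\end{align*}
We have $(k')^{2\rho}=-k^{2\rho}$ and
$(k'')^{2\rho}=e^{-2\pi i/m}k^{2\rho}$. So the part of (\ref{A}) already
proved gives
$$V_1=2k^{1/2}\exp(Kk^{2\rho})\left(1+O(\mu^{-\kappa})\right),\quad
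\frac{V_2}{V_1}=-i\exp\left(-e^{-i\pi/m}\mu\right)
\left(1+O(\mu^{-\kappa})\right).$$
Thus $V_2/V_1$ is bounded, and by (\ref{R})
$$A(k)=\frac{V_1+R(k')V_2}{1-R(k')R(k'')}=V_1\left(1+O(\mu^{-m})\right).$$
This proves (\ref{A}) in the region (\ref{edge}), and by symmetry in the
conjugate region.

For large $k$ as in (\ref{F1}), both points $e^{\pm i\alpha}k$ lie where
(\ref{A}) is now known. So
$A(e^{i\alpha}k)A(e^{-i\alpha}k)=4ke^\mu(1+O(\mu^{-\kappa}))$, and (\ref{F1})
follows from (\ref{T1}) and (\ref{F}). None of the error estimates involves
$K$, and they are all locally uniform in $m$. Since $R$ is continuous in $m$,
(\ref{F1}) also holds when $\rho$ is an integer. Theorem 4 is proved.
\vspace{.2in}

\noindent
{\bf 3. Non-real eigenvalues. Proof of Theorems 1(c) and 2.}
\vspace{.1in}

We can now forget about $M$, and regard $\gamma\in(0,(m+2)/2]$ as an
independent parameter. Put $\psi=\gamma\alpha\in(0,\pi/2]$ and
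$k_\pm=e^{\pm i\psi}k$. We have
\begin{equation}\label{T0}
T_\gamma(0)=f(0)g(0)\sin\psi>0.
\end{equation}
Let $\psi<\pi/2$, and let $E=k^2$ be a zero of $T_\gamma$, with
$\Rea k\geq0$. By (\ref{W}), $R(k_+)=R(k_-)$ on the Riemann sphere. By
(\ref{schur}), the numbers $\Rea k_+$ and $\Rea k_-$ are both positive, both
negative, or both zero. Their sum is $2\cos\psi\,\Rea k\geq0$, and they cannot
both vanish. So both are positive, that is
\begin{equation}\label{sector}
|\arg k|<\pi/2-\psi.
\end{equation}
This is the sector in Theorem 1(c). In it, $T_\gamma(k^2)$ and $F_\gamma(k)$
have the same zeros with the same multiplicities.

Suppose in addition that $\gamma\notin\Z$. By (\ref{R}),
\begin{equation}\label{inner}
F_\gamma(k)\sim c\sin(\pi\gamma)\mu^{-m},\qquad
|\arg k|\leq\pi/2-\psi-\eta,
\end{equation}
so every such smaller sector contains only finitely many zeros. By symmetry,
it remains to consider $\pi/2-\psi-\eta\leq\arg k\leq\pi/2-\psi$ with small
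$\eta$. Here we write
$$F_\gamma(k)=F_1\left(e^{i(\gamma-1)\alpha}k\right)+
\frac i2\left(R\left(e^{i(\gamma-2)\alpha}k\right)-R(k_-)\right).$$
The arguments of the last two points are close to $\pi/2-2\alpha$ and
$\pi/2-2\psi$, so (\ref{R}) applies to them. The variable
$\zeta=e^{i\beta}\mu$ satisfies $\pi/2-2\rho\eta\leq\arg\zeta\leq\pi/2$, so
(\ref{F1}) applies to the first term. We obtain
$$F_\gamma(k)=\tfrac12e^{-\zeta}(1+o(1))+
c\sin(\pi\gamma)\mu^{-m}(1+o(1)),$$
where both $o(1)$ terms are analytic. Since
$\mu^{-m}=-e^{i\pi\gamma}\zeta^{-m}$, the equation $F_\gamma=0$ becomes
$$\zeta-m\log\zeta+o(1)=2\pi in-\pi i\{\gamma\}-\log(2c|\sin\pi\gamma|),
\quad n\in\Z.$$
For large roots we must have $n\to+\infty$ and $\zeta\sim2\pi in$. Hence
$\log\zeta=\log(2\pi n)+\pi i/2+o(1)$, which gives (\ref{En}). Conversely,
for large $n$ the unit disk centered at the main term in (\ref{En}) lies in
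our sector of the $\zeta$-plane. By Rouch\'e's theorem it contains exactly one
root. This proves Theorem 1(c).
\vspace{.1in}

{\em Proof of Theorem 2.} Real eigenvalues are positive by (\ref{sector}). By
(\ref{F}) and (\ref{inner}), the sign of $T_\gamma(E)$ for large $E>0$ is
$(-1)^{[\gamma]}$. Together with (\ref{T0}), this gives the parity of $N$.

For $t>0$ we have $F_\gamma(t)=-\Ima R(e^{i\psi}t)$. The function $R$ is
bounded in the sector $0\leq\arg k\leq\psi$, and it is $O(k^{-m-2})$ at
infinity there. Rotating the ray of integration, we get
$$\int_0^\infty F_\gamma(t)t^{s-1}dt=
\sin(s\psi)\int_0^\infty R(t)t^{s-1}dt,\qquad0<s<m+2.$$
This vanishes for $s=ls_1$, where $s_1=(m+2)/\gamma$ and
$1\leq l\leq[\gamma]$. Suppose that $F_\gamma$ changes sign only at
$t_1,\ldots,t_n$, with $n<[\gamma]$. Then the function
$$F_\gamma(t)\,t^{s_1-1}\prod_{j=1}^n\left(t^{s_1}-t_j^{s_1}\right)$$
does not change sign and has zero integral, which is impossible. So
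$N\geq[\gamma]$.

Finally, the harmonic function $-\Ima R$ vanishes on the positive ray. It is
positive on the ray $\arg k=\alpha$, because $T_1$ has no zeros and
$T_1(0)>0$. It tends to zero at infinity between these two rays. By the
maximum principle it is positive for $0<\arg k<\alpha$. Thus $F_\gamma(t)>0$
for all $t>0$ when $\gamma<1$, and $N=0$. Theorem 2 is proved.
\vspace{.2in}

\noindent
{\bf 4. Real spectrum. Proof of Theorem 1(b).}
\vspace{.1in}

We begin with an asymptotic formula near the positive ray. The important
point is that its second error term is multiplied by $\sin\pi\gamma$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Let $m$ belong to a compact subset of $(0,\infty)$, and
let $1+\eta\leq\gamma\leq(m+2)/2$, where $\eta>0$. For $|\Ima\mu|\leq1$ and
large $\Rea\mu$,
\begin{equation}\label{strip}
F_\gamma(k)=e^{-\mu\cos\beta}\left(\cos(\mu\sin\beta)+\epsilon_1(\mu)\right)+
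c\sin(\pi\gamma)\mu^{-m}\left(1+\epsilon_2(\mu)\right).
\end{equation}
Here $\epsilon_1,\epsilon_2$ are analytic, real on the real line, and
$O(\mu^{-\kappa})$ uniformly in $m$ and $\gamma$.}
\vspace{.1in}

{\em Proof.} The definition of $F_s$ gives the identity
\begin{equation}\label{rec}
F_s(k)=F_1\left(e^{i(s-1)\alpha}k\right)+
F_1\left(e^{-i(s-1)\alpha}k\right)+F_{s-2}(k).
\end{equation}
Take $s=\gamma$. Since $0<\beta\leq\pi/2$, we have
$\Rea(e^{\pm i\beta}\mu)\geq-1$. By (\ref{F1}), the first two terms add up to
$e^{-\mu\cos\beta}(\cos(\mu\sin\beta)+O(\mu^{-\kappa}))$.

Let $n$ be an integer nearest to $\gamma$ among those which are at least $2$.
Then $|\gamma-n|\leq C|\sin\pi\gamma|$. We write the third term as
$F_{n-2}+(F_{\gamma-2}-F_{n-2})$.

If $n=2$, then $F_{n-2}=0$. Otherwise, by (\ref{rec}), $F_{n-2}$ is a sum of
terms $F_1(e^{il\alpha}k)$ with $|l|\leq n-3\leq\gamma-5/2$. For these $l$ we
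have $|l|\pi/m\leq\beta-3\pi/(2m)$. So by (\ref{F1}) these terms are
exponentially smaller than $e^{-\mu\cos\beta}$, and we include them in
$\epsilon_1$.

For $s$ between $n-2$ and $\gamma-2$ we have
$|s|\alpha\leq\max\{\alpha,(\pi-3\alpha)/2\}$. So the points
$e^{\pm is\alpha}k$ stay in a closed sector inside the right half-plane.
There, by (\ref{R}) and Cauchy's estimate,
$$k\frac{d}{dk}\left(R(k)-c\mu^{-m}\right)=O(\mu^{-m-\kappa}).$$
The term $c\mu^{-m}$ of $R$ contributes $c\sin(\pi s)\mu^{-m}$ to $F_s$.
Hence
\begin{equation}\label{diff}
F_{\gamma-2}-F_{n-2}=c\sin(\pi\gamma)\mu^{-m}+
O\left(|\gamma-n|\,\mu^{-m-\kappa}\right).
\end{equation}
This proves Lemma 1.
\vspace{.1in}

The next lemma contains Theorem 1(b). Its proof of reality is Shin's
induction \cite{Shin}. The formulation with a Blaschke product, which also
gives simplicity, appears in \cite{R} for odd integer $m$, as does the exact
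index. We need these facts for real $m$, so we include a proof.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em In case (b), the zeros of $T_\gamma$ are simple and form
a sequence $0<E_0<E_1<\ldots$ such that
\begin{equation}\label{BS}
2bE_n^\rho\sin\beta=\pi(n+1/2)+o(1),\quad n\to\infty.
\end{equation}}

{\em Proof.} First let $\gamma=(m+2)/2$, so that $\psi=\beta=\pi/2$. Then
$T_\gamma(E)=f(-E)g(-E)$, and all zeros are positive. Write
$R(it)=e^{-2i\Theta(t)}$, where $\Theta(t)=\arg A(it)$ is continuous and
$\Theta(0)=0$. By (\ref{schur}), $R'\neq0$ on the imaginary axis, so
$\Theta'\neq0$. The zeros $E=t^2$ of $T_\gamma$ are the points $t>0$ where
$\Theta(t)\in(\pi/2)\Z$, and they are simple.

Suppose that $\rho\notin\Z$. The function $A$ has no zeros in the closed
right half-plane, and is positive on the positive ray. So (\ref{A}) gives
$$\Theta(t)=\pi/4+bt^{2\rho}+O(t^{-2\rho\kappa}).$$
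By uniformity and continuity in $m$, this also holds for $\rho\in\Z$. Thus
$\Theta$ increases, $\Theta(\sqrt{E_n})=(n+1)\pi/2$, and (\ref{BS}) follows.
In particular, $f$ has infinitely many zeros.

Now let $\gamma$ be an integer, $2\leq\gamma<(m+2)/2$. Then $m>2$ and
$\rho<1$. By (\ref{schur}) and (\ref{A}), the functions $f$, $g$ and $T_s$
have order at most $\rho$, so they are products of genus zero. We use
induction on $\gamma$. Assume that $T_{\gamma-1}$ has only positive zeros; for
$\gamma=2$ this holds because $T_1\equiv1$. The vectors
$$v_s=\left(e^{is\alpha/2}f(\omega^sE),\;e^{-is\alpha/2}g(\omega^sE)\right)$$
satisfy $\det(v_s,v_t)=2iT_{(s-t)/2}(\omega^{(s+t)/2}E)$. Put
$$\tau(E)=e^{i\psi}\frac{f(\omega^\gamma E)}{f(\omega^{-\gamma}E)},\qquad
B(E)=\tau(E)^2\,\frac{T_{\gamma-1}(\omega^{-1}E)}{T_{\gamma-1}(\omega E)}.$$
Near a zero of $T_\gamma$, the function $\tau$ is finite and non-zero by
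(\ref{sector}), and $v_\gamma=\tau v_{-\gamma}+O(T_\gamma)$. Taking
determinants with $v_{2-\gamma}$ and $v_{\gamma-2}$, and using $T_{-1}=-1$,
we get
$$T_{\gamma-1}(\omega E)=-\tau+O(T_\gamma),\qquad
T_{\gamma-1}(\omega^{-1}E)=-1/\tau+O(T_\gamma).$$
Therefore $B=1+O(T_\gamma)$ near every zero of $T_\gamma$.

On the other hand, $B$ is a unimodular constant times a non-empty product of
factors
$$\frac{a+\omega^\gamma E}{a+\omega^{-\gamma}E}\quad\mbox{and}\quad
\frac{a-\omega^{-1}E}{a-\omega E},\qquad a>0.$$
Since $\omega$ and $\omega^\gamma$ lie in the upper half-plane, each factor
has modulus less than $1$ for $\Ima E>0$, and modulus $1$ for real $E$. So
$B\neq1$ in the upper half-plane, and $B'\neq0$ on the real line. Hence all
zeros of $T_\gamma$ are real and simple. They are positive by (\ref{sector}),
and the induction is complete.

Put $d=(2b/\pi)\sin\beta$. By Lemma 1 with $\sin\pi\gamma=0$, the large zeros
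are given by $dE^\rho=j+1/2+O(1/j)$, one for each large integer $j$. So their
counting function is $n(t)=dt^\rho+l+s(t)$, where $l$ is an integer, and both
$s(t)$ and $\int_1^ts(u)\,du/u$ are bounded for $t\geq1$. Consequently, as
$\lambda\to+\infty$,
$$\log\frac{T_\gamma(-\lambda)}{T_\gamma(0)}=
\int_0^\infty\frac{\lambda\,n(t)\,dt}{t(t+\lambda)}=
\frac{\pi d}{\sin\pi\rho}\lambda^\rho+l\log\lambda+O(1).$$
But (\ref{W}) with $k=i\sqrt\lambda$ reads
$$4\sqrt\lambda\,T_\gamma(-\lambda)=|A(k_-)|^2\left(1-|R(k_-)|^2\right).$$
By Theorem 4, $\log T_\gamma(-\lambda)=\mathrm{const}\cdot\lambda^\rho+o(1)$.
So $l=0$, which is (\ref{BS}). This proves Lemma 2, and completes the proof of
Theorem 1.
\vspace{.2in}

\noindent
{\bf 5. Transitions. Proof of Theorem 3.}
\vspace{.1in}

{\em Part (i).} We treat each side of $m_0$ separately, so that
$\sigma=-\mathrm{sign}\sin\pi\gamma$ is constant. The number $\beta<\pi/2$ is
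bounded away from $0$, and as $m\to m_0$
\begin{equation}\label{alt}
\sin\pi\gamma\to0\quad\mbox{or}\quad\cot\beta\to0.
\end{equation}
Put $\theta=\mu\sin\beta$. By Lemma 1, the large real eigenvalues correspond
to the roots of
\begin{equation}\label{uphi}
u(\theta)e^{-\phi(\theta)}=\sin\beta,
\end{equation}
where
$$u(\theta)=\sigma\,\frac{\cos\theta+\epsilon_1}{1+\epsilon_2},\qquad
\phi(\theta)=\theta\cot\beta-m\log\frac{\theta}{\sin\beta}+
\log\frac{c|\sin\pi\gamma|}{\sin\beta}.$$
The function $\phi$ is convex, and its largest zero is
$\theta_*=\mu_*\sin\beta$. By Cauchy's estimate, $u-\sigma\cos\theta$ and its
first two derivatives are $O(\theta^{-\kappa})$, uniformly in $m$.

For large $\theta$ the set where $u>0$ consists of intervals $J_l$ with
endpoints $\pi l\pm\pi/2+O(l^{-\kappa})$, where $(-1)^l=\sigma$. On $J_l$ we
have
$$(\log u)''=\frac{-1+O(l^{-\kappa})}{u^2}<0.$$
So $\log u-\phi$ has negative second derivative, and tends to $-\infty$ at
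both ends of $J_l$. Hence $J_l$ contains two roots of (\ref{uphi}), counting
multiplicity, if $\max_{J_l}ue^{-\phi}\geq\sin\beta$, and no roots otherwise.

Let $\theta_l=\pi l+\beta-\pi/2$. On $J_l$ we have
$\phi(\theta)=\phi(\theta_l)+(\theta-\theta_l)\cot\beta+O(1/l)$. The function
$\sigma\cos\theta\,e^{-(\theta-\theta_l)\cot\beta}$ attains its maximum
$\sin\beta$ on $J_l$ at $\theta_l$. Therefore
$$\max_{J_l}ue^{-\phi}=\sin\beta\,e^{-\phi(\theta_l)}
\left(1+O(l^{-\kappa})\right).$$
So there is a constant $C$, independent of $m$, such that for large $l$
\begin{equation}\label{crit}
\begin{array}{l}
J_l\mbox{ contains two roots if }\phi(\theta_l)<-C\theta_l^{-\kappa},\\[2pt]
J_l\mbox{ contains no roots if }\phi(\theta_l)>C\theta_l^{-\kappa}.
\end{array}
\end{equation}

Fix a large integer $l_0$ with $(-1)^{l_0}=-\sigma$, and put $X=\pi l_0$. We
take $l_0$ so large that $CX^{-\kappa}<1$ and (\ref{crit}) holds for $l>l_0$.
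By Lemma 2, for $m=m_0$ there are exactly $l_0$ eigenvalues with $\theta<X$.
They are simple, and there is none with $\theta=X$. The function $T_\gamma$ is
real, so by Hurwitz's theorem there are exactly $l_0$ real eigenvalues with
$\theta<X$ for all $m$ close to $m_0$.

By (\ref{alt}), for every sufficiently large fixed $\theta$, including
$\theta=X$, we have $\phi(\theta)<-1$ when $m$ is close to $m_0$. So
$\theta_*$ exists and tends to infinity. The equation $\phi(\theta_*)=0$ then
shows that $\theta_*\cot\beta\to\infty$. It follows that
$$\phi'(\theta)=\cot\beta-m/\theta\geq\tfrac12\cot\beta\quad\mbox{for}\quad
\theta\geq\theta_*/2.$$
In particular $\phi(\theta_*/2)<-1$, and by convexity $\phi<-1$ on
$[X,\theta_*/2]$. For $\theta\geq\theta_*/2$ we have
$|\phi(\theta)|\geq\frac12|\theta-\theta_*|\cot\beta$. This exceeds
$C\theta^{-\kappa}$ as soon as
$$|\theta-\theta_*|>\Delta:=4C\theta_*^{-\kappa}\tan\beta=
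o(\theta_*^{1-\kappa}).$$
Since $\theta_l-\theta_*=\pi(l-\nu)$, we conclude from (\ref{crit}) that $J_l$
contains two roots when $l_0<l<\nu-\Delta/\pi$, and none when
$l>\nu+\Delta/\pi$. Here $l$ runs over $l_0+1,l_0+3,\ldots$. Adding the $l_0$
eigenvalues with $\theta<X$, we obtain $|N-\nu|\leq1+\Delta/\pi$. This proves
(i).

To deduce (\ref{N0}), notice that for small $\varepsilon<0$ we have
$\gamma=M+1+\varepsilon$, so $|\sin\pi\gamma|\sim\pi|\varepsilon|$ and
$\cos\beta\sim\pi|\varepsilon|/(4M)$. The quantity
$s=\mu_*\cos\beta$ tends to infinity and satisfies
$$s=m\log s+(m+1)\log(1/|\varepsilon|)+O(1).$$
Hence $s\sim(2M+1)\log(1/|\varepsilon|)$, and $N\sim\mu_*/\pi$ gives
(\ref{N0}). In the case of (\ref{N1}), $\cos\beta$ has a positive limit, so
$\mu_*\cos\beta\sim\log(1/|\varepsilon-\varepsilon_0|)$, and
$N\sim\mu_*\sin\beta/\pi$ gives the result.
\vspace{.1in}

{\em Part (ii).} We write $F_\gamma=F_1+(F_\gamma-F_1)$. As $\alpha<\pi/2$,
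the difference can be estimated exactly as in (\ref{diff}). For
$|\Ima\mu|\leq1$ and $\Rea\mu\geq\mu_0$, with $\mu_0$ independent of $m$, we
get
$$F_\gamma(k)=\tfrac12e^{-\mu}\left(1+O(\mu^{-\kappa})\right)-
c|\sin\pi\gamma|\,\mu^{-m}\left(1+O(\mu^{-\kappa})\right).$$
So the real zeros with $\mu\geq\mu_0$ are the roots of
$$-\mu+m\log\mu+O(\mu^{-\kappa})=\log(2c|\sin\pi\gamma|).$$
By Cauchy's estimate, the derivative of the left side is less than $-1/2$ if
$\mu_0$ is large. The right side tends to $-\infty$ as $m\to m_0$. Thus there
is exactly one root. It is simple, tends to infinity, and has the stated
asymptotics. For $m$ close to $m_0$ there are no real zeros with
$\mu\leq\mu_0$, because $T_1$ has no zeros. This completes the proof of
Theorem 3.

For $M=1$ we have $\gamma=m\to1$, $b\to2/3$ and $c\to1/6$. As
$\mu=O(\log(1/(m-1)))$, we can replace $\mu^me^{-\mu}$ by
$\frac43E^{3/2}\exp(-\frac43E^{3/2})$, which gives (\ref{ground}).
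\vspace{.1in}

\noindent
{\em Remark 1.} For $M=1$, the equation $F_\gamma=0$ in (\ref{strip}), with
the error terms omitted, is the eigenvalue condition derived formally in
\cite{CT}. Formula (\ref{strip}) is not uniform as $\gamma\to1$, because then
the last term in (\ref{rec}) cancels one of the first two. This is why the
constant in (\ref{ground}) is $4/\pi$, while a formal passage to the limit in
\cite{CT} gives $8/\pi$.
\vspace{.1in}

\noindent
{\em Remark 2.} The computations in \cite{BB,Bn} suggest that for $M=1$ the
number $N$ is a monotone function of $\varepsilon\in(-1,0)$, and that it jumps
from $1$ to $3$ at $\varepsilon\approx-0.578$. At this point our formula gives
$\nu\approx2.0$, as one would expect from Theorem 3. We have not proved this
monotonicity. Away from the transitions, our information about the size of
$N$ is limited to its finiteness and Theorem 2.

\end{document}
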